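\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, natbib, enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Uniform Inference for Absence/Presence Interactions with Two or More Sub-Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An absence/presence interaction can be assessed by testing whether the strongest of several effects exceeds the weakest by more than a factor $\kappa$.
For two sub-populations, Hudson and Shojaie calibrated the likelihood ratio test by its limiting distributions at fixed parameter values.
In this paper, we determine when such a calibration controls the type-I error rate over the whole null region.
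For two sub-populations, we give a necessary and sufficient condition, which reads $\kappa \geq 1+\sqrt{2}$ when standard errors are equal, and a closed-form p-value that is valid for every $\kappa$.
We then extend the test to $K$ sub-populations and find two sharp thresholds.
With equal standard errors, as $K$ grows, the size tends to one if $\kappa<2$, tends to the nominal level from above if $2\leq\kappa\leq3$, and is eventually exactly the nominal level if $\kappa>3$.
For sufficiently large $\kappa$, the size is exact for every $K$.
\end{abstract}

\section{Introduction}

A biomarker may predict an outcome in one disease subtype and carry no information in another.
Data cannot establish that an effect is exactly zero, so such an \textit{absence/presence interaction} cannot be tested directly.
\citet{HS} proposed to test instead whether the ratio of two absolute effects exceeds a constant $\kappa>1$.
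They derived the likelihood ratio statistic, found its limiting distribution at each fixed null parameter, and took the largest limiting tail probability as the p-value.

A fixed parameter is either zero or, in large samples, many standard errors from zero.
This calibration therefore gives no guarantee for effects of a few standard errors, which are common in practice.
It is also restricted to two sub-populations, whereas studies often compare many subtypes, tissues, or centers.

In this paper, we address both issues.
For two sub-populations, we characterize exactly when the p-value of Hudson and Shojaie is valid, show that its size can approach twice the nominal level, and correct it in closed form (Theorem \ref{thm:two}).
For $K$ sub-populations, we identify the analogous calibration and find thresholds on $\kappa$ that separate exact size control, approximate control, and complete failure (Theorem \ref{thm:many}).
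We also give an explicit critical value that is valid for every $K$ and every level when $\kappa$ is moderately large (Theorem \ref{thm:explicit}).
Proofs are in the Appendix.

\section{Background}

\subsection{Notation}

Let $\theta_g$ be a measure of association in sub-population $g\in\{1,\ldots,K\}$, where $K \geq 2$.
We observe independent estimates $X_g\sim N(\theta_g,s_g^2)$ with known standard errors that satisfy $\max_g s_g/\min_g s_g\leq\Lambda$.
Section 3.4 covers asymptotically normal estimates and estimated standard errors.
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bP=1-\Phi$, $z_\alpha=\bP^{-1}(\alpha)$, and $x_+$ for the coordinatewise positive part.
Throughout, $Z$ is a standard normal variable or vector, and $0<\alpha<1/2$.

Let $\theta_{\max}=\max_g|\theta_g|$ and $\theta_{\min}=\min_g|\theta_g|$.
The relative difference null region is
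\[
\Theta_0^\kappa=\{\theta:\theta_{\max}\leq\kappa\theta_{\min}\},\qquad \kappa>1.
\]
The likelihood ratio test rejects for large values of the distance $D$ from $X$ to $\Theta_0^\kappa$ in the norm $\|x\|_s=(\sum_g x_g^2/s_g^2)^{1/2}$.
Explicitly,
\begin{equation}\label{eq:D}
D^2=\min_{\lambda\geq0}\sum_{g=1}^K d_g(\lambda)^2,\qquad
d_g(\lambda)=\frac{(\lambda-|X_g|)_++(|X_g|-\kappa\lambda)_+}{s_g}.
\end{equation}

\subsection{Testing Composite Null Hypotheses}

The test that rejects when $D>t$ has size
\[
\rho(t)=\sup_{\theta\in\Theta_0^\kappa}\PP_\theta(D>t),\qquad t>0.
\]
Multiplying all sample sizes by $n$ is equivalent to multiplying $\theta$ by $\sqrt n$.
Because the null region is a cone, this leaves $\rho$ unchanged.
Limits at fixed $\theta$ describe only the origin and the far ends of the rays of the cone.
If the supremum occurs in between, the resulting excess in size persists at every sample size.

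\subsection{Existing Methodology}

For $K=2$, $D$ is the positive part of the statistic of \citet[Appendix, Lemma 1]{HS}:
\[
D=\max_{i\neq j}\frac{(|X_i|-\kappa|X_j|)_+}{(s_i^2+\kappa^2s_j^2)^{1/2}}.
\]
For an observed value $t>0$, their Propositions 1 and 2 lead to the p-value
\begin{equation}\label{eq:HS}
\max\{\bP(t),\ \PP_0(D>t)\}.
\end{equation}
Their Proposition 2 also treats local parameter values, but the resulting probability is not maximized over the null region.

More is known about positive/negative interactions.
\citet{GS} found the least favorable distribution for $K$ independent estimates; it is the law of $S_{K-1}$, where $S_k=\sum_{g=1}^k(Z_g)_+^2$.
\citet{Sas} studied alternatives formed by a cone and its negative, and \citet{Berger} constructed tests that are more powerful than the likelihood ratio test in such problems.
For two correlated estimates, \citet{RS} and \citet{MMS} showed that the one-sided normal critical value is valid under non-negative correlation and can need adjustment otherwise.
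\citet{Kim} gives uniformly valid tests of sign agreement for any fixed number of correlated estimates.
These results do not cover $\Theta_0^\kappa$, which is a union of $2^K$ convex cones.
Our two-sample proof adapts the reflection argument used by \citet{MMS}.

\section{Proposed Methodology}

\subsection{Likelihood Ratio Test for Two Sub-Populations}

Let $K=2$ and $\Lambda=s_1/s_2\geq1$.
In the coordinates $(x_1/s_1,x_2/s_2)$, the alternative region consists of two sectors of angle $2a$ and two of angle $2b$.
They are separated by four null sectors of angle $\gamma$, where
\[
a=\arctan\frac{\Lambda}{\kappa},\qquad b=\arctan\frac{1}{\kappa\Lambda},\qquad \gamma=\frac\pi2-a-b.
\]
The normal critical value turns out to be valid exactly when the null sectors are at least as wide as the alternative sectors, that is, when $\gamma\geq2a$.
This is equivalent to $\kappa\geq\kappa_*$, where
\[
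\kappa_*^2=\frac{3(1+\Lambda^2)+\{9(1+\Lambda^2)^2-4\Lambda^2\}^{1/2}}{2}.
\]
For $\Lambda=1$ we have $\kappa_*=1+\sqrt2$, and for $\Lambda=2$ we have $\kappa_*\approx3.84$.

\begin{theorem}\label{thm:two}
Let $K=2$. The following hold for every $t>0$.
\begin{enumerate}[(i)]
\item For every $\kappa>1$, $\rho(t)=\sup_{r\geq0}\PP_{(\kappa r,r)}(D>t)$.
\item If $\kappa\geq\kappa_*$, then $\rho(t)=\bP(t)$.
\item If $\kappa<\kappa_*$, then
\[
\bP(t)<\rho(t)\leq\bP(t)+\bP(Lt),\qquad L=\frac{\sin(a+\gamma/2)}{\sin(a-\gamma/2)}.
\]
Moreover, $\rho(t)\to2\bP(t)$ as $\kappa\downarrow1$.
\end{enumerate}
\end{theorem}

Part (i) reduces the exact size to a maximization along one ray.
The upper bound in part (iii) is sharp at both ends of its range, since $L\to1$ as $\kappa\downarrow1$ and $L\to\infty$ as $\kappa\uparrow\kappa_*$.
With equal standard errors, $L=(1+\kappa^2)/(1+2\kappa-\kappa^2)$.
At $\kappa=2$ the excess is thus positive but at most $\bP(5t)$, which is negligible at conventional levels.

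Theorem \ref{thm:two} also yields an optimality property.
Call a rejection region \textit{monotone} if it lies in the alternative region and, whenever it contains $x$, it contains $x+y$ for every $y$ in the same alternative sector as $x$.
This is the analogue of the monotonicity condition in \citet{MMS}.

\begin{corollary}\label{cor}
The p-value \eqref{eq:HS} controls the size at every level $\alpha<1/2$ if and only if $\kappa\geq\kappa_*$.
In that case its second term is redundant, and the test $D>z_\alpha$ is uniformly most powerful among monotone tests of level $\alpha$.
With equal standard errors and $\alpha\leq1/4$, the size of the test based on \eqref{eq:HS} tends to $2\alpha$ as $\kappa\downarrow1$.
\end{corollary}

\subsection{Likelihood Ratio Test for $K$ Sub-Populations}

We first find the limiting distributions at fixed nonzero parameters.
For $H\subseteq\{1,\ldots,K\}$, let $\theta^H$ equal $\kappa$ on $H$ and $1$ elsewhere.
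Near $\theta^H$, the null region coincides with the convex cone
\[
\cT_H=\{x:x_i\leq\kappa x_j\text{ for all }i\in H,\ j\notin H\}.
\]
Let $v_g=\kappa/s_g$ for $g\in H$ and $v_g=-1/s_g$ for $g\notin H$, and define
\[
D_H=\inf_{u\in\mathbb{R}}\|(Z-uv)_+\|,\qquad G(t)=\max_H\PP(D_H>t).
\]
Each $D_H^2$ has a chi-bar-square distribution \citep{SS}, so $G$ is continuous and strictly decreasing for $t>0$.
Simulating $D_H$ requires only a one-dimensional convex minimization.

\begin{lemma}\label{lem:limit}
For $t>0$, $G(t)$ is the largest value of $\lim_{r\to\infty}\PP_{r\theta}(D>t)$ over nonzero $\theta\in\Theta_0^\kappa$.
Moreover,
\[
\bP(t)\leq G(t)\leq\rho(t)\leq\PP(\chi^2_{K-1}>t^2),
\]
and $G=\bP$ when $K=2$.
\end{lemma}

Define $t_\alpha$ by $G(t_\alpha)=\alpha$.
No smaller critical value can be valid.
Our main result describes when $t_\alpha$ itself is valid.

\begin{theorem}\label{thm:many}
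Fix $\alpha\in(0,1/2)$ and $\Lambda\geq1$, and consider all standard errors with $\max_gs_g/\min_gs_g\leq\Lambda$.
\begin{enumerate}[(i)]
\item For every $\kappa_1>1+2\Lambda$, there is a finite $N_0=N_0(\alpha,\Lambda,\kappa_1)$ such that
\[
\rho(t_\alpha)=\alpha\quad\text{whenever }\kappa\geq\kappa_1\text{ and }\max\{K,\kappa\}\geq N_0.
\]
In particular, if $\kappa\geq\max\{\kappa_1,N_0\}$, the size is exactly $\alpha$ for every $K$.
\item As $K\to\infty$, $\rho(t_\alpha)\to\alpha$ uniformly over $\kappa\geq1+\Lambda$ and over the standard errors.
\item If $\kappa<1+\Lambda$, there are standard errors for which $\rho(t_\alpha)\to1$ as $K\to\infty$.
\item If the standard errors are equal, $K\geq3$, and $\kappa\leq3$, then $\rho(t_\alpha)>\alpha$.
\end{enumerate}
\end{theorem}

With equal standard errors, the theorem classifies every value of $\kappa$:
\begin{center}
\begin{tabular}{ll}
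\hline
Range of $\kappa$ & Size of the test $D>t_\alpha$\\
\hline
$1<\kappa<2$ & tends to $1$ as $K\to\infty$\\
$2\leq\kappa\leq3$ & exceeds $\alpha$ for every $K\geq3$, and tends to $\alpha$\\
$\kappa>3$ & equals $\alpha$ for all sufficiently large $K$\\
\hline
\end{tabular}
\end{center}
Including the origin in the calibration, as in \eqref{eq:HS}, does not repair the first row.
At the origin, taking $\lambda=\EE|X_1|$ in \eqref{eq:D} gives $D^2/K\leq1-2/\pi+o_p(1)$, whereas $t_\alpha^2/K\to1/2$ by Lemma \ref{lem:crit} below.

For intuition, take unit standard errors and $\theta=r\theta^H$.
Replacing $\Theta_0^\kappa$ by $\cT_H$ ignores two events.
First, an estimate can cross the whole interval $[r,\kappa r]$.
This requires an error of $(\kappa-1)r$ and increases the statistic.
Second, a weak estimate can change sign, which decreases the statistic.
The second event affects the mean of $D^2$ as soon as the error exceeds $r$, which gives the threshold $2$.
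For very large $r$, it prevents rejection only if the error reaches about $2r$, which gives the threshold $3$.

The constant $N_0$ is not explicit.
The next result gives an explicit critical value that applies at every $K$ and every level.

\begin{theorem}\label{thm:explicit}
If $\kappa\geq1+3\Lambda$, then for every $K$ and every $t>0$,
\[
\rho(t)\leq\PP(S_K>t^2)=\sum_{k=1}^K\binom Kk2^{-K}\,\PP(\chi^2_k>t^2).
\]
The size of the level-$\alpha$ test based on this bound tends to $\alpha$ as $K\to\infty$ with $\Lambda$ fixed.
\end{theorem}

Thus $D^2$ may be compared with the Gail--Simon critical value for $K+1$ sub-populations.
For large $K$, this is about half of the $\chi^2_{K-1}$ critical value.

\subsection{Quantifying Relative Difference by Inverting the Test}

Let $p^\kappa=1$ if $D=0$.
Otherwise, let $p^\kappa$ be the smallest applicable upper bound on $\rho(D)$ from Lemma \ref{lem:limit}, Theorem \ref{thm:two}(ii)--(iii), and Theorem \ref{thm:explicit}.
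Define
\[
\underline\kappa=\inf\{\kappa>1:p^\kappa>\alpha\}.
\]
If $\theta\in\Theta_0^\kappa$, then $\PP_\theta(\underline\kappa>\kappa)\leq\PP_\theta(p^\kappa\leq\alpha)\leq\alpha$.
Letting $\kappa$ decrease to $\theta_{\max}/\theta_{\min}$, with the convention $0/0=1$, shows that $\underline\kappa$ is a lower confidence bound for this ratio.
Its coverage is at least $1-\alpha$ at every $\theta$.

\subsection{Asymptotically Normal Estimates}

For fixed $K$, the Gaussian results carry over to arbitrary sequences of null parameters, with no condition on signal strength.

\begin{proposition}\label{prop:asy}
Let $\theta^{(n)}\in\Theta_0^\kappa$.
Suppose that $\sqrt n(\hat\theta-\theta^{(n)})\to_dN(0,\mathrm{diag}(s_g^2))$, that $\hat s_g\to_ps_g>0$, and that $\hat t\to_pt>0$.
Let $\hat D$ be the statistic \eqref{eq:D} computed from $\sqrt n\hat\theta$ and $\hat s$.
Then $\limsup_n\PP(\hat D>\hat t)\leq\rho(t)$.
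If $\theta^{(n)}=\theta/\sqrt n$, then also $\liminf_n\PP(\hat D>\hat t)\geq\PP_\theta(D>t)$.
\end{proposition}

\section{Data Example}

Table 1 of \citet{HS} reports log hazard ratios and standard errors for two breast cancer subtypes.
We use its rounded entries.
For the gene APC, the estimates are $1.34$ $(0.32)$ and $-0.09$ $(0.33)$.
At $\kappa=2$ we obtain $D\approx1.58$ and $L\approx4.7$, so $p^\kappa\approx0.057$ and the correction is negligible.
For FRAT2, the estimates are $-1.22$ $(0.31)$ and $-0.45$ $(0.29)$.
At $\kappa=1.08$ we obtain $D\approx1.67$ and $L\approx1.08$, so $p^\kappa\approx0.084$, compared with $\bP(D)\approx0.048$.

\section{Discussion}

For two sub-populations, we have determined exactly when calibration at fixed parameter values is valid and have given a valid p-value in all remaining cases.
For many sub-populations with equal standard errors, we have classified the behavior of the size for every $\kappa$.

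Some questions remain open.
We have not found the exact threshold for a given $K\geq3$, and Remark \ref{rem} shows that the condition involving $N_0$ cannot simply be dropped.
The threshold $1+\Lambda$ is sharp for every $\Lambda$, but we have shown that $1+2\Lambda$ is sharp only for $\Lambda=1$.
Finally, Corollary \ref{cor} establishes optimality among monotone tests only.
Non-monotone constructions like those of \citet{Berger} may have more power near the origin.

\appendix
\section*{Appendix}

\subsection*{Preliminary Results}

By rescaling, we assume $1\leq s_g\leq\Lambda$.
By changing signs, we assume $\theta_g\geq0$.
A null parameter then satisfies $r\leq\theta_g\leq\kappa r$ for all $g$, where $r=\theta_{\max}/\kappa$.

We use two standard facts.
First, $\bP$ is log-concave, so $\bP(x+h)/\bP(x)$ is non-increasing in $x$ for $h\geq0$.
Second, the Gaussian isoperimetric inequality \citep{Borell} implies that, for $1$-Lipschitz $f$ and $\epsilon\geq0$,
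\begin{equation}\label{eq:iso}
\PP\{f(Z)>t\}\leq\bP(z)\quad\Longrightarrow\quad\PP\{f(Z)>t+\epsilon\}\leq\bP(z+\epsilon).
\end{equation}
In particular, $\PP(\|Z\|>\sqrt{2K}+x)\leq e^{-x^2/2}$ for $x\geq0$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:limit}}]
We use the tangent cone argument of \citet{Chernoff}.
Near a nonzero null $\theta$, the null region coincides with the cone defined by those inequalities $x_i\leq\kappa x_j$ that are binding at $\theta$.
This cone is invariant under translation along $\theta$.
For a fixed error $X-r\theta$ and all large $r$, $D$ therefore equals the distance from the error to this cone.
The cone contains $\cT_H$ for $H=\{i:\theta_i=\theta_{\max}\}$, with equality when $\theta=\theta^H$.

The set $\cT_H$ is the union over $u\in\mathbb{R}$ of $\{x:x_i\leq\kappa u\text{ on }H,\ x_j\geq u\text{ off }H\}$.
Hence the distance from the error to $\cT_H$ has the law of $D_H$.
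This proves the first claim and $G\leq\rho$.
For nonempty proper $H$, $\cT_H$ lies in a half-space through the origin, with equality if $K=2$.
This gives the comparisons with $\bP$.
Finally, every null $\theta$ lies on a line contained in $\Theta_0^\kappa$, and the squared distance from $X$ to that line is $\chi^2_{K-1}$.
\end{proof}

The next lemma is a special case of the variation diminishing property \citep{Karlin}.

\begin{lemma}\label{lem:tp}
Let $h$ be non-increasing and then non-decreasing on $[0,\infty)$, with at most polynomial growth.
On any compact interval of $[0,\infty)$, the function $x\mapsto\EE h(|x+Z|)$ attains its maximum at an endpoint.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tp}}]
The derivative is $2\phi(x)\int_0^\infty e^{-y^2/2}\sinh(xy)\,dh(y)$.
If $h$ is monotone, it has constant sign.
Otherwise, let $dh$ change sign at $y_0>0$.
Since $u\coth u$ is increasing, $\sinh(xy)/\sinh(xy_0)$ increases in $x$ for $y>y_0$ and decreases for $y<y_0$.
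The integral divided by $\sinh(xy_0)$ is therefore non-decreasing, and the derivative can change sign only from negative to positive.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $e_1$ and $e_2$ be the $\|\cdot\|_s$-distances from $\theta^H$ to $\cT_H\setminus\Theta_0^\kappa$ and to $\Theta_0^\kappa\setminus\cT_H$, respectively.
If $e_1<e_2$ and $t>0$, then $\PP_{r\theta^H}(D>t)>\PP(D_H>t)$ for all large $r$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:excess}}]
Under $r\theta^H$, the distance $D'$ from $X$ to $\cT_H$ has the law of $D_H$.
Choose $x\in\cT_H\setminus\Theta_0^\kappa$ at distance $e<e_2$ from $\theta^H$.
For large $r$, the ball of radius $t$ about $rx$ lies in $\{D>t\geq D'\}$.
It has probability $\exp[-\{e^2+o(1)\}r^2/2]$.
The event $\{D'>t\geq D\}$ requires $X$ to be within $t$ of $\Theta_0^\kappa\setminus\cT_H$.
Its probability is at most $\exp[-\{e_2^2+o(1)\}r^2/2]$, which is eventually smaller.
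\end{proof}

\subsection*{Theoretical Results for Two Sub-Populations}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
The inequality $\gamma\geq2a$ means $3a+b\leq\pi/2$.
The angle $3a+b$ decreases in $\kappa$, from a value above $\pi/2$ to zero.
It is an argument of $(\kappa+\mathrm{i}\Lambda)^3(\kappa\Lambda+\mathrm{i})$, whose real part is $\Lambda\{\kappa^4-3(1+\Lambda^2)\kappa^2+\Lambda^2\}$.
The only root above $1$ is $\kappa_*$, so $\gamma\geq2a$ if and only if $\kappa\geq\kappa_*$.

To prove (i), we first reduce to the boundary of the null region.
Take $s_2=1$, and let $f$ be the density of $|X_2|$.
For positive constants $c_1,c_2$, the acceptance probability given $|X_1|=y$ is
\[
B(y)=\PP(y_1\leq|X_2|\leq y_2),\qquad y_1=(y-c_1)/\kappa,\quad y_2=\kappa y+c_2.
\]
It increases for $y\leq c_1$.
For $y>c_1$, $B'(y)$ has the sign of $J(y)=2\log\kappa+\ell(y_2)-\ell(y_1)$, where $\ell=\log f$.
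The function $\ell'(x)/x=-1+\theta_2\tanh(\theta_2x)/x$ is non-increasing.
If $J(y)\leq0$, then $\ell(y_2)<\ell(y_1)$, so $\ell'(y_2)<0$ and $\ell'(y_1)\geq(y_1/y_2)\ell'(y_2)\geq\ell'(y_2)$.
It follows that $J'(y)\leq(\kappa-\kappa^{-1})\ell'(y_2)<0$.
Thus $B$ increases and then decreases.
By Lemma \ref{lem:tp} applied to $1-B$, the rejection probability over $\theta_1\in[\theta_2/\kappa,\kappa\theta_2]$ is largest at an endpoint.

We now work in standardized coordinates, with mean $\mu$ on a boundary ray.
Let $R$ be the length of the observation.
Let $\omega$ be its angle from the ray, modulo $\pi$, oriented toward the adjacent alternative sector.
Given $R$, the density of $\omega$ is proportional to $k(\omega)=\cosh(R\|\mu\|\cos\omega)$.
Rejection occurs exactly when $R>t$ and the angular distance to the null region exceeds $\delta=\arcsin(t/R)$.

Put $I_a=(\delta,2a-\delta)$ and $I_b=(\delta,2b-\delta)\subseteq I_a$; either may be empty.
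If the ray borders a sector of angle $2a$, the rejected angles have total weight
\[
\int_{I_a}k(\omega)\,d\omega+\int_{I_b}k(\omega+\gamma)\,d\omega.
\]
If it borders a sector of angle $2b$, the two intervals exchange roles.
For the same $\|\mu\|$, the difference is $\int_{I_a\setminus I_b}\{k(\omega)-k(\omega+\gamma)\}\,d\omega$.
The set $I_a\setminus I_b$ is empty or an interval with midpoint in $[0,a+b]=[0,\pi/2-\gamma]$.
For $0\leq h\leq\pi/2$, the integral of $k$ over $(m-h,m+h)$ is non-increasing in $m\in[0,\pi/2]$, because $\cos^2(m-h)-\cos^2(m+h)=\sin2m\sin2h\geq0$.
The difference is therefore non-negative.
The ray through $\theta=(\kappa,1)$ borders a sector of angle $2a$, which proves (i).

Next we prove the upper bounds in (ii) and (iii).
Take $\mu$ on that ray and represent $\omega$ in $(-\pi/2,\pi/2)$.
The sign of $\omega$ is uniform and independent of $(R,|\omega|)$, and $U=R\sin|\omega|$ has the law of $|Z_1|$.
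If either of the two points with angles $\pm|\omega|$ is rejected, then $U>t$.
The angles in $[-\gamma,0]$ and $[2a,2a+\gamma]$ are null, and $2a+\gamma\geq\pi/2$.
Hence both points can be rejected only if
\[
\gamma+\delta<|\omega|<2a-\delta.
\]
If $\gamma\geq2a$, this is impossible, and $\PP(D>t)\leq\PP(U>t)/2=\bP(t)$.
With Lemma \ref{lem:limit}, this proves (ii).
If $\gamma<2a$, the display implies $\delta<a-\gamma/2$ and
\[
U>t\,\frac{\sin(\gamma+\delta)}{\sin\delta}=t(\cos\gamma+\sin\gamma\cot\delta)>Lt.
\]
Thus $\PP(D>t)\leq\{\PP(U>t)+\PP(U>Lt)\}/2=\bP(t)+\bP(Lt)$.

For the strict lower bound in (iii), apply Lemma \ref{lem:excess} with $H=\{1\}$.
Here $e_1\leq\|\theta^H\|_s\sin\gamma$ and $e_2\geq\|\theta^H\|_s\sin(\min\{2a,\pi/2\})$, so $\gamma<2a$ gives $e_1<e_2$.

Finally, as $\kappa\downarrow1$, $D$ increases to the distance $D_*$ from $X$ to the lines $|x_1|=|x_2|$.
Thus $\liminf_{\kappa\downarrow1}\rho(t)\geq\PP_{(r,r)}(D_*>t)$ for every $r$.
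The right side tends to $2\bP(t)$ as $r\to\infty$, and Lemma \ref{lem:limit} gives the matching upper bound.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Validity and redundancy for $\kappa\geq\kappa_*$ follow from Theorem \ref{thm:two}(ii).
Since $D\leq R\sin a$, we have $\PP_0(D>t)\leq\exp\{-t^2/(2\sin^2a)\}<\bP(t)$ for large $t$.
For small $\alpha$, the test based on \eqref{eq:HS} therefore rejects exactly when $D>z_\alpha$, and Theorem \ref{thm:two}(iii) gives necessity.
With equal standard errors, $\PP_0(D>t)\leq\PP_0(D_*>t)=4\bP(t)^2$.
The test is then $D>z_\alpha$ for all $\alpha\leq1/4$, and its size tends to $2\alpha$.

The region $\{D>z_\alpha\}$ is monotone.
Suppose that another monotone region of level $\alpha$ contains a point $x$ of the alternative sector $A$.
Then it contains $x+A$.
As the mean tends to infinity along the edge of $A$ nearest to $x$, the probability of $x+A$ tends to $\bP\{D(x)\}$.
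Hence $D(x)\geq z_\alpha$, and the region is contained in $\{D>z_\alpha\}$ up to a null set.
\end{proof}

\subsection*{Theoretical Results for $K$ Sub-Populations}

The proof of Theorem \ref{thm:many} uses three lemmas.
The first locates the critical value, the second bounds the mean of each term in \eqref{eq:D}, and the third compares $D$ with $D_H$ when the strongest effect is large.

\begin{lemma}\label{lem:crit}
Along any sequence with $K\to\infty$, $\Lambda$ fixed, and $\kappa>1$ arbitrary, there are sets $H$ with $S_K-D_H^2=O_p(1)$.
Consequently,
\[
t_\alpha^2=K/2+\{z_\alpha+o(1)\}(5K/4)^{1/2}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:crit}}]
Let $H=\{1,\ldots,m\}$, with $m$ the smallest integer for which $\sum_gv_g\geq0$.
Put $A=\sum_Hv_g$ and $B=\sum_{H^c}|v_g|$.
Then $A\geq m\kappa/\Lambda$ and $0\leq A-B<2\kappa$.
For any $y\geq0$ orthogonal to $v$,
\[
\|(Z-uv)_+\|^2\geq2\langle y,Z-uv\rangle-\|y\|^2=2\langle y,Z\rangle-\|y\|^2.
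\]
We take $y_g=(Z_g)_+$ off $H$.
By passing to subsequences, it suffices to consider two cases.

If $m$ is bounded, set $y_g=\xi$ on $H$, where $\xi=A^{-1}\sum_{H^c}|v_g|(Z_g)_+$.
Since $\EE\xi\leq1$, we obtain $S_K-D_H^2=O_p(1)$.

If $m\to\infty$, set $y_g=\xi(Z_g)_+$ on $H$, where $\xi=\sum_{H^c}|v_g|(Z_g)_+/\sum_Hv_g(Z_g)_+$.
Here $B/A=1+O(1/m)$ and $K-m\geq B\geq m/\Lambda-2$.
The weights within each sum differ by a factor of at most $\Lambda$, so $\xi=1+O_p(m^{-1/2})$.
Thus $S_K-D_H^2\leq(\xi-1)^2\sum_H(Z_g)_+^2=O_p(1)$.

Taking $u=0$ shows that $D_H^2\leq S_K$ for every $H$.
The last claim follows from the central limit theorem, since $(Z_1)_+^2$ has mean $1/2$ and variance $5/4$.
\end{proof}

Write $\psi_k(x)=\EE(Z_1-x)_+^k$ and $\nu=\sqrt{2/\pi}$.
Then $\psi_2(0)=1/2$, $\psi_2'(0)=-\nu$, and $\psi_2''=2\bP$.

\begin{lemma}\label{lem:mean}
Let $\kappa\geq1+\Lambda$ and $r\geq0$.
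Put $\bar r=\max\{r,3/4\}$, $\epsilon=2\psi_1(\bar r)$, and $\lambda=\bar r+\epsilon$.
If $r\leq\theta_g\leq\kappa r$, then $\EE d_g(\lambda)^2\leq1/2-\epsilon/20$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:mean}}]
We drop the subscript $g$.
By Lemma \ref{lem:tp}, it suffices to check $\theta\in\{r,\kappa r\}$ when $r\geq3/4$, and $\theta=0$ when $\bar r=3/4$.
We have $\psi_1(3/4)=0.1311\ldots$ and $\psi_2(3/4)=0.1282\ldots$.
Hence $\epsilon<0.263$ and, since $\lambda$ increases with $\bar r$, $\lambda>1.01$.
The ratio $\psi_2(x)/\psi_1(x)=2\int_0^\infty\psi_1(x+u)/\psi_1(x)\,du$ is non-increasing because $\psi_1$ is log-concave.
Therefore $\psi_2(\lambda)\leq\psi_2(\bar r)\leq\epsilon/2$.

Suppose $\theta=\kappa r$.
The point $|X|$ is no farther from $[\lambda,\kappa\lambda]$ than $X$ is, and $(\kappa-1)/s\geq1$.
Thus
\[
\EE d^2\leq\psi_2(r-\epsilon/s)+\psi_2(\epsilon+\epsilon/s)\leq\psi_2(r)+\psi_2(\epsilon)
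\leq\frac12+\epsilon\Big(\frac12-\nu+\frac\epsilon2\Big)\leq\frac12-\frac\epsilon{20}.
\]
The second inequality uses convexity and $\epsilon/s\leq r-\epsilon$.

Suppose $\theta=r$, and write $X=r+sZ$.
The lower part of $d$ is
\begin{equation}\label{eq:lower}
s^{-1}(\lambda-|X|)_+=\big(\min\{\epsilon/s-Z,\ (\lambda+r)/s+Z\}\big)_+,
\end{equation}
which is largest at $s=1$.
Since $(\lambda-|x|)_+^2\leq(\lambda-x)_+^2-4\lambda(-x)_+$, its second moment is at most $\psi_2(-\epsilon)-2\lambda\epsilon$.
The upper part is at most $(|Z|-\lambda)_+$, whose second moment is $2\psi_2(\lambda)\leq\epsilon$.
By Taylor's theorem,
\[
\EE d^2\leq\tfrac12+\epsilon\{\nu+\epsilon\Phi(\epsilon)-2\lambda+1\}
\leq\tfrac12+\epsilon(0.80+0.16-2.02+1)\leq\tfrac12-\tfrac\epsilon{20}.
\]

If $\theta=0$ and $\bar r=3/4$, then $\EE d^2\leq\EE(|Z|-\lambda)^2=1-2\nu\lambda+\lambda^2<0.42$, which suffices.
\end{proof}

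For the third lemma, fix $\kappa_1>1+2\Lambda$ and choose $\eta>0$ so that
\begin{equation}\label{eq:eta}
(1-6\eta)\kappa_1\geq1+(2+2\eta)\Lambda.
\end{equation}

\begin{lemma}\label{lem:couple}
Consider a sequence of problems and null parameters in which $\kappa\geq\kappa_1$, $M=\theta_{\max}\to\infty$, and $r=M/\kappa$ is bounded away from zero.
The number $K$ may vary arbitrarily.
Put
\[
\epsilon=\tfrac14\min\{\eta r,\bP((2+\eta)r)\},\qquad w=\eta r/2,\qquad D_H^w=\min_{|u|\leq w}\|(Z-uv)_+\|.
\]
Then, uniformly in $t>0$,
\[
\PP_\theta(D>t)\leq\max_{H\neq\emptyset}\PP(D_H^w>t+\epsilon/\Lambda)+o(\epsilon).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:couple}}]
We will label each estimate as weak or strong in such a way that the labels are independent of a standard normal vector that controls $D$.
Put $y_-=(1+\eta)r$, $y_+=(1-\eta)M$, and $\Gamma=y_+-y_--\eta M$.
By \eqref{eq:eta}, $\Gamma\geq(2+2\eta)\Lambda r+3\eta M$.
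Also, for a constant $c>0$,
\begin{equation}\label{eq:eps}
\epsilon\geq c\exp\{-(2+2\eta)^2r^2/2\}.
\end{equation}
Since $\bP(x)\leq e^{-x^2/2}$ for $x\geq0$, it follows that, uniformly in $s\in[1,\Lambda]$,
\begin{equation}\label{eq:small}
\bP(\Gamma/s)\leq c^{-1}\epsilon\exp\{-9\eta^2M^2/(2s^2)\}=o\{\epsilon\,\phi(2\eta M/s)\}.
\end{equation}

For $Y=|\vartheta+sZ|$ with $\vartheta\in[r,M]$, define
\[
q_-(\vartheta)=\sup_{0<y\leq y_-}\frac{\PP(Y\leq y)}{\Phi\{(y-r-3\epsilon)/s\}},\qquad
q_+(\vartheta)=\sup_{y\geq y_+}\frac{\PP(Y>y)}{\bP\{(y-M-\epsilon)/s\}}.
\]
The first is non-increasing in $\vartheta$ and the second is non-decreasing.
We claim that eventually $q_-+q_+\leq1$ for all $\vartheta$ and $s$.

If $\vartheta=r$ and $0<y\leq y_-$, then
\[
\PP(Y\leq y)=\Phi\Big(\frac{y-r}s\Big)-\bP\Big(\frac{y+r}s\Big)\leq\Phi\Big(\frac{y-r-3\epsilon}s\Big)+3\epsilon-4\epsilon.
\]
Hence $q_-\leq1-\epsilon$ throughout.
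By log-concavity, the supremum defining $q_+$ is attained at $y_+$, where the denominator lies in $[1/2,1]$.
This gives
\[
q_+(\vartheta)\leq4\bP\Big(\frac{y_+-\vartheta}s\Big),\qquad
1-q_+(M)\geq\frac\epsilon\Lambda\,\phi\Big(\frac{2\eta M}s\Big)-\bP\Big(\frac\Gamma s\Big),
\]
where the last expression is eventually positive by \eqref{eq:small}.
Similarly, $\PP(Y\leq y)\leq\Phi\{(y-\vartheta)/s\}$ and log-concavity give $q_-(\vartheta)\leq2\bP\{(\vartheta-y_-)/s\}$ for $\vartheta\geq y_-$.
There are now three ranges.
\begin{enumerate}[(a)]
\item If $\vartheta\leq y_-+\eta M$, then $q_-+q_+\leq1-\epsilon+4\bP(\Gamma/s)$.
\item If $\vartheta\geq y_+-\eta M$, then $q_-+q_+\leq1-(\epsilon/\Lambda)\phi(2\eta M/s)+3\bP(\Gamma/s)$.
\item In between, $q_-+q_+\leq6\bP(\eta M/\Lambda)$.
\end{enumerate}
The claim follows from \eqref{eq:small} and $M\to\infty$.

Let $V_g$ be the distribution function of $|X_g|$ evaluated at $|X_g|$, so that the $V_g$ are independent and uniform.
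Let $q_g=q_-(\theta_g)$, computed with $s=s_g$.
Define
\[
\mathcal H=\{g:V_g>q_g\},\qquad
Z_g=\begin{cases}
\bP^{-1}(V_g/q_g),&g\notin\mathcal H,\\
\bP^{-1}\{(1-V_g)/(1-q_g)\},&g\in\mathcal H.
\end{cases}
\]
Then $Z$ is a standard normal vector independent of $\mathcal H$.
If $|X_g|\leq y_-$, the definition of $q_-$ gives $g\notin\mathcal H$ and $|X_g|\geq r+3\epsilon-s_gZ_g$.
If $|X_g|\geq y_+$, the claim gives $g\in\mathcal H$ and $|X_g|\leq M+\epsilon+s_gZ_g$.

For $|u|\leq w$, the number $\lambda=r+2\epsilon+u$ satisfies $\lambda\leq y_-$ and $\kappa\lambda\geq y_+$.
With $v$ defined by $\mathcal H$, we therefore have $d_g(\lambda)\leq(Z_g-uv_g-\epsilon/\Lambda)_+$ for every $g$.
For any vector $x$ and any $h\geq0$, if $y=(x-h\mathbf 1)_+\neq0$, then $\|x_+\|\geq\langle x,y\rangle/\|y\|\geq\|y\|+h$.
It follows that
\[
D\leq(D_{\mathcal H}^w-\epsilon/\Lambda)_+.
\]
Finally, some $\theta_g$ equals $M$, so $\PP(\mathcal H=\emptyset)\leq2\bP(\Gamma/\Lambda)=o(\epsilon)$.
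Conditioning on $\mathcal H$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:many}}]
Lemma \ref{lem:limit} gives $\rho(t_\alpha)\geq\alpha$, so (i) and (ii) require only upper bounds.
We begin with an observation used in both parts:
\begin{equation}\label{eq:weak}
\PP_\theta(D>t_\alpha)\to0\quad\text{if }K\to\infty,\ \kappa\geq1+\Lambda,\text{ and }r\text{ is bounded}.
\end{equation}
Indeed, with $\lambda$ from Lemma \ref{lem:mean}, the sum $\sum_gd_g(\lambda)^2$ has mean at most $(1/2-c)K$ for some $c>0$.
Its variance is $O(K)$, because $d_g(\lambda)\leq|X_g-\theta_g|/s_g+2$.
Chebyshev's inequality and Lemma \ref{lem:crit} give \eqref{eq:weak}.

\medskip
We first prove (i).
If it fails, there is a sequence with $\kappa\geq\kappa_1$, $\max\{K,\kappa\}\to\infty$, and null parameters for which $\PP_\theta(D>t_\alpha)>\alpha$.
If $K$ is fixed, $\kappa\to\infty$, and $r\to0$, then taking $\lambda=\max_g|X_g|/\kappa$ in \eqref{eq:D} gives $D\leq\sqrt K\lambda\to_p0$.
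This is impossible, since $t_\alpha\geq z_\alpha>0$.
In view of \eqref{eq:weak}, we may pass to a subsequence on which either
\begin{enumerate}[(A)]
\item $K$ is fixed, $\kappa\to\infty$, and $r$ is bounded away from zero; or
\item $K\to\infty$ and $r\to\infty$.
\end{enumerate}
Lemma \ref{lem:couple} applies in both cases, and we use its notation.
By \eqref{eq:iso}, there is a constant $c_0>0$ such that, for every $H$,
\begin{equation}\label{eq:gain}
\PP(D_H>t_\alpha+\epsilon/\Lambda)\leq\bP(z_\alpha+\epsilon/\Lambda)\leq\alpha-c_0\epsilon.
\end{equation}

It remains to account for the restriction $|u|\leq w$.
Let $f(u)=\|(Z-uv)_+\|$, and let $\beta_1$ and $\beta_2$ be the norms of $v$ restricted to $H$ and to $H^c$.
The function $f$ is convex, and
\[
f(0)\leq\|Z\|,\qquad f(-w)\geq w\beta_1-\|Z\|,\qquad f(w)\geq w\beta_2-\|Z\|.
\]
Suppose $D_H^w>D_H$, so that $f(u)<D_H^w$ for some $|u|>w$.
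If $u<-w$, convexity gives $f(-w)\leq f(0)$, and hence $\|Z\|\geq w\beta_1/2$.
If $u>w$, we likewise have $\|Z\|\geq w\beta_2/2$.
In the latter case we also have $Z_i>wv_i$ for some $i\in H$, since otherwise $f$ would be non-decreasing on $[w,\infty)$.

In case (A), for $H\neq\emptyset$, both possibilities imply $\|Z\|\geq w\kappa/(2\Lambda)=\eta\kappa r/(4\Lambda)$.
This has probability at most $e^{-c\kappa^2r^2}$ for some $c>0$, which is $o(\epsilon)$ by \eqref{eq:eps}.

In case (B), choose $\zeta>0$ with $\psi_2(1/\Lambda)^{1/2}+2\zeta<2^{-1/2}$.
If $\min\{\beta_1,\beta_2\}\geq\zeta\sqrt K$, then
\[
\PP(D_H^w>D_H)\leq\PP(\|Z\|\geq\zeta\eta r\sqrt K/4)\leq e^{-cKr^2}=o(\epsilon).
\]
Otherwise, evaluate $f$ at $u=-1$ if $\beta_1<\zeta\sqrt K$, and at $u=1$ if $\beta_2<\zeta\sqrt K$.
Eventually $w\geq1$, and $|v_g|\geq1/\Lambda$ for all $g$, so
\[
D_H^w\leq\|(Z-\Lambda^{-1}\mathbf 1)_+\|+2\zeta\sqrt K=\sqrt K\{\psi_2(1/\Lambda)^{1/2}+2\zeta+o_p(1)\}.
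\]
By Lemma \ref{lem:crit}, $\PP(D_H^w>t_\alpha)\to0$ uniformly over these $H$.
Here $\epsilon\to0$, so this probability is eventually below $\alpha-c_0\epsilon$.

In both cases, Lemma \ref{lem:couple} and \eqref{eq:gain} give $\PP_\theta(D>t_\alpha)\leq\alpha-c_0\epsilon+o(\epsilon)<\alpha$ eventually.
This contradiction proves (i).

\medskip
We next prove (ii).
Take any sequence with $K\to\infty$, $\kappa\geq1+\Lambda$, and null $\theta$.
By \eqref{eq:weak}, we may assume $r\to\infty$.
Take $\lambda$ and $\epsilon$ from Lemma \ref{lem:mean}, so that $\epsilon\to0$, and write $X_g=\theta_g+s_gZ_g$.
Then
\[
d_g(\lambda)\leq(Z_g-x_g)_++(-Z_g-y_g)_+,\qquad
x_g=\frac{\kappa\lambda-\theta_g}{s_g},\quad y_g=\frac{\theta_g-\lambda}{s_g}.
\]
Here $x_g\geq0$, $y_g\geq-\epsilon$, and $x_g+y_g\geq\lambda\to\infty$.
Thus $\EE d_g^4\leq3/2+o(1)$ uniformly in $g$, and the eighth moments are bounded.

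Let $m_g=\EE d_g^2$ and $\Delta=\sum_g(1/2-m_g)$, which is non-negative by Lemma \ref{lem:mean}.
The sum $\sum_gd_g^2$ has mean $K/2-\Delta$.
Since $1/4-m_g^2\leq1/2-m_g$, its variance is at most $5K/4+\Delta+o(K)$.
If $\Delta/\sqrt K\to\infty$, Chebyshev's inequality and Lemma \ref{lem:crit} show that the rejection probability tends to zero.
If $\Delta=O(\sqrt K)$, then along subsequences $K^{-1/2}\sum_g(d_g^2-m_g)$ has a centered normal limit, possibly degenerate, with variance at most $5/4$.
Lemma \ref{lem:crit} then gives $\limsup\PP_\theta(D>t_\alpha)\leq\alpha$.

\medskip
To prove (iii), we use sub-populations of two types, with $(\theta_g,s_g)=(\kappa r,\Lambda)$ and $(\theta_g,s_g)=(r,1)$.
Let $m_1(\lambda)$ and $m_2(\lambda)$ be the corresponding values of $\EE d_g(\lambda)^2$.
Both functions are convex.
As $r\to\infty$, $m_1'(r)\to-\nu\kappa/\Lambda$ and $m_2'(r)\to\nu$.
For large $r$ there is thus a proportion $p$, bounded away from $0$ and $1$, such that $pm_1+(1-p)m_2$ is minimized at $\lambda=r$.
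Moreover,
\begin{align*}
m_1(r)&\geq\tfrac12+\PP(r-2\Lambda\leq\kappa r+\Lambda Z\leq r-\Lambda)
=\tfrac12+\exp\Big[-\Big\{\frac{(\kappa-1)^2}{\Lambda^2}+o(1)\Big\}\frac{r^2}2\Big],\\
m_2(r)&\geq\EE(Z^2;\,0<Z<r)=\tfrac12-\exp[-\{1+o(1)\}r^2/2].
\end{align*}
Since $\kappa-1<\Lambda$, we can fix $r$ so large that the minimum exceeds $1/2$.
Give $\lfloor pK\rfloor$ sub-populations the first type and the rest the second.
By the law of large numbers, the convex functions $K^{-1}\sum_gd_g(\lambda)^2$ converge pointwise in probability to $pm_1+(1-p)m_2$.
This limit tends to infinity with $\lambda$, so the minima also converge.
Thus $D^2/K$ has a limit above $1/2$, while $t_\alpha^2/K\to1/2$.

\medskip
Finally, we prove (iv).
Let $s_g=1$, and let $H$ attain the maximum in $G(t_\alpha)$.
Then $m=|H|$ lies in $\{1,\ldots,K-1\}$.
We verify the condition of Lemma \ref{lem:excess}.

Every $x\in\Theta_0^\kappa\setminus\cT_H$ has a negative coordinate.
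If that coordinate is in $H$, then $\|x-\theta^H\|^2\geq\kappa^2$.
Otherwise, with $\lambda=\min_g|x_g|$, we have $\|x-\theta^H\|^2\geq(1+\lambda)^2+m\kappa^2(1-\lambda)_+^2$.
Minimizing over $\lambda$ gives
\[
e_2^2\geq\min\{\kappa^2,\ 4(A-1)/A\},\qquad A=1+m\kappa^2.
\]

Suppose $K-m\geq2$, and let $\lambda\in(1/\kappa,1)$.
Starting from $\theta^H$, move all coordinates in $H$ to $\kappa\lambda$, one other coordinate to $\lambda$, and another to just above $\kappa\lambda$.
The resulting point is in $\cT_H\setminus\Theta_0^\kappa$.
Hence
\[
e_1^2\leq\min_\lambda\{A(1-\lambda)^2+(\kappa\lambda-1)^2\}=(\kappa-1)^2\frac A{A+\kappa^2}.
\]
For $\kappa\leq2$, this is less than $1<e_2^2$.
For $2<\kappa\leq3$, it is less than $e_2^2$ because $A/(A+\kappa^2)<(A-1)/A$.

Suppose instead that $K-m=1$, so that $m\geq2$, and let $\lambda\in(1,\kappa)$.
Move the coordinate outside $H$ to $\lambda$, one coordinate in $H$ to $\kappa\lambda$, and another to just below $\lambda$.
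This point is also in $\cT_H\setminus\Theta_0^\kappa$, and
\[
e_1^2\leq\min_\lambda\{(1+\kappa^2)(\lambda-1)^2+(\kappa-\lambda)^2\}=(\kappa-1)^2\frac{1+\kappa^2}{2+\kappa^2}<e_2^2,
\]
because $1+\kappa^2<m\kappa^2$ and $\kappa\leq3$.
\end{proof}

\begin{remark}\label{rem}
Let $K=3$ with equal standard errors.
Then $D_H$ is the length of the projection of $Z$ onto a planar cone.
The cosine of its angle is $1/(1+\kappa^2)$ if $|H|=1$ and $\kappa^2/(1+\kappa^2)$ if $|H|=2$, so $|H|=1$ attains $G$.
At $\kappa=3.6$, the bounds above give $e_1^2<3.51$ and $e_2^2>3.71$.
Thus $\rho(t_\alpha)>\alpha$ can occur for $\kappa>3$ when $K$ is small.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:explicit}}]
Put $\bar r=\max\{r,1/2\}$, $\epsilon=\bP(2\bar r)/2<0.08$, and $\lambda=\bar r+\epsilon$.
We show that $\PP\{d_g(\lambda)>t\}\leq\bP(t)$ for all $t\geq0$.
By independence, $D^2$ is then stochastically no larger than $S_K$, and the statement about the limiting size follows from Lemmas \ref{lem:limit} and \ref{lem:crit}.
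We drop the subscript $g$.
By Lemma \ref{lem:tp}, it suffices to check $\theta\in\{r,\kappa r\}$ when $r\geq1/2$, and $\theta=0$ when $\bar r=1/2$.
We use $(\kappa-1)/s\geq3$ and the log-concavity bound $\bP(t+h)\leq2\bP(h)\bP(t)$ for $h\geq0$.

If $\theta=\kappa r$, then
\[
\PP(d>t)\leq\bP(t+3r-\epsilon)+\bP(t+3\epsilon)\leq2\bP(t)\{\bP(3r-\epsilon)+\bP(3\epsilon)\}.
\]
The sum in braces is at most $1/2$, since
\[
\bP(3r-\epsilon)\leq\bP(2r+0.4)\leq2\epsilon\frac{\bP(1.4)}{\bP(1)}<1.02\epsilon,\qquad
\bP(3\epsilon)\leq\tfrac12-3\epsilon\phi(0.24)<\tfrac12-1.16\epsilon.
\]

If $\theta=r$ or $\theta=0$, the upper part of $d$ exceeds $t$ with probability at most $2\bP(t+3\lambda)\leq\bP(t)$.
It remains to consider $t<\lambda/s$, where the lower part also contributes.

For $\theta=r$, formula \eqref{eq:lower} gives
\[
\PP(d>t)\leq\bP(t-\epsilon)-\bP(2r+\epsilon-t)+2\bP(3\lambda)
\leq\bP(t)+0.4\epsilon-\bP(2r+\epsilon)+2\bP(3\lambda).
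\]
The difference $3\lambda-(2r+\epsilon)=r+\bP(2r)$ increases in $r$ and exceeds $0.65$.
Hence $2\bP(3\lambda)/\bP(2r+\epsilon)\leq2\bP(1.65)/\bP(1)<0.63$.
Also, $\bP(2r+\epsilon)\geq1.6\epsilon$.
Since $0.37\times1.6>0.4$, the required bound follows.

For $\theta=0$, we have $1/2<\lambda<0.58$.
With $y=\lambda/s$,
\[
\PP(d>t)-\bP(t)\leq2\Phi(y-t)-1+2\bP(y+3\lambda)-\bP(t).
\]
The right side decreases in $t\in[0,y]$ because $2\phi(0.58)>\phi(0)$.
At $t=0$ it increases in $y\leq\lambda$.
It is therefore at most $2\Phi(0.58)+2\bP(2)-3/2<0$.
\end{proof}

\subsection*{Theoretical Results for Asymptotically Normal Estimates}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:asy}}]
Write $sZ$ for the vector with coordinates $s_gZ_g$.
By Skorokhod's representation, we may assume that $\sqrt n(\hat\theta-\theta^{(n)})\to sZ$ almost surely.
The distance $D(\cdot)$ is $1$-Lipschitz in $\|\cdot\|_s$ and vanishes at $\sqrt n\theta^{(n)}$.
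Replacing $s$ by $\hat s$ multiplies it by $1+o_p(1)$.
Hence
\[
\hat D=D(\sqrt n\theta^{(n)}+sZ)+o_p(1).
\]
This gives the second claim, and it shows that $\limsup_n\PP(\hat D>\hat t)\leq\rho(ct)$ for every $c\in(0,1)$.
Because $D$ is positively homogeneous and $\Theta_0^\kappa$ is a cone, $\rho(ct)-\rho(t)$ is at most the total variation distance between the laws of $Z/c$ and $Z$.
This distance tends to zero as $c\uparrow1$, which proves the first claim.
\end{proof}

\end{document}
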